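\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
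\newcommand{\ol}{\overline}

\begin{document}

\title[Maxwell equations with monotone boundary conditions]{Quasilinear Maxwell equations with monotone absorbing boundary conditions: wellposedness for large data and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quasilinear Maxwell system with smooth material laws and a nonlinear absorbing boundary condition. If the boundary law is monotone, we prove local wellposedness in $\cH^s$ for every real $s>5/2$ and data of any size, with a blow-up criterion in $L^1_tW^{1,\infty}_x$. The boundary data are taken in $\cH^s$ if the derivative of the law is positive definite, and in $\cH^{s+1/2}$ if it is only semidefinite. For laws given by a positive conductivity we show that each of these conditions is also necessary for solvability in the respective class. Thus the smallness assumption in the wellposedness theorem of Schnaubelt and Spitz is replaced by a necessary and sufficient condition.
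\end{abstract}

\maketitle

\section{Introduction}

Electromagnetic waves in a medium with an instantaneous nonlinear response obey a quasilinear symmetric hyperbolic system. On $\RR^3$ such systems are locally wellposed in $\cH^s$ for all real $s>5/2$ by Kato \cite{Ka}. A solution that stays in a compact part of the state space persists as long as its gradient is integrable in time with values in $L^\infty$, see \cite{Ma}. Less is known on domains, since every boundary is characteristic for the Maxwell system. The general theories of Gu\`es \cite{Gu} and Secchi \cite{Se} use anisotropic Sobolev spaces of considerably higher order. For perfect conductors, Spitz \cite{Sp1,Sp2} established wellposedness in $\cH^m$ for integers $m\ge3$.

The corresponding result for absorbing boundaries is Theorem~6.4 of Schnaubelt and Spitz \cite{SS}, which improves an existence theorem from \cite{PZ}. If the boundary condition is nonlinear, it requires the tangential electric field to be small in comparison with the nonlinearity. The decay results \cite{NS,PS} also concern small solutions. For linear media, in contrast, large $L^2$-solutions exist if the boundary law is monotone, see \cite{ELN}.

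The present paper determines when the smallness assumption can be dropped. We consider
\begin{equation}\label{eq:intro}
\begin{aligned}
\partial_t\theta_e(E,H)&=\curl H-\sigma_e(E,H)E-J_0 &&\text{in } G,\\
\partial_t\theta_m(E,H)&=-\curl E &&\text{in } G,\\
H\times\nu&=\nu\times\Phi(E\times\nu)+g &&\text{on }\Sigma,
\end{aligned}
\end{equation}
with initial fields $u_0=(E_0,H_0)$. Here $G\subseteq\RR^3$ has a compact smooth boundary $\Sigma$ with outer unit normal $\nu$, the fields $u=(E,H)$ take values in an open set $\cU\subseteq\RR^6$, and $\chi=\partial_u(\theta_e,\theta_m)$ is symmetric and positive definite. All laws may depend on $x$. In \cite{SS} one has $\Phi(\xi)=\zeta(\xi)\xi$ with a positive definite conductivity $\zeta$, and $|\xi|\,|\partial_\xi\zeta|$ has to be small.

The decisive quantity is not $\zeta$ but the derivative $M=\partial_\xi\Phi$, which need not be symmetric. We call the law \emph{monotone} if $M\xi\cdot\xi\ge0$, and \emph{strictly monotone} if $M\xi\cdot\xi>0$, for all tangent vectors $\xi\neq0$. Let $s>5/2$, and take compatible data of any size with $u_0,J_0\in\cH^s$. Let $g\in\cH^s$ if the law is strictly monotone, and $g\in\cH^{s+1/2}$ if it is only monotone. Theorem~\ref{thm:lwp} states that
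\begin{enumerate}
\item there is a unique maximal solution in $\bigcap_jC^j_t\cH^{s-j}_x$, whose tangential trace belongs to $\cH^s$ in the strictly monotone case;
\item if its life span $T_+$ is finite, then it leaves every compact set of admitted states or $\int_0^{T_+}\|\nabla u(t)\|_{L^\infty}\dd t=\infty$;
\item it depends continuously on the data.
\end{enumerate}
For the laws $\Phi(\xi)=\zeta(\xi)\xi$ of \cite{SS} and every medium, Corollary~\ref{cor:iff} adds that
\begin{enumerate}
\item[(4)] all compatible data with $g\in\cH^s$ have a solution \emph{if and only if} the law is strictly monotone, and all compatible data with $g\in\cH^{s+1/2}$ have a solution \emph{if and only if} it is monotone.
\end{enumerate}
So $\zeta=1+|\xi|^2$ needs no smallness at all. For the saturating conductivity $\zeta=(1+|\xi|^2)^{-1}$ on a ball, the exact threshold is $\max_\Sigma|E_0\times\nu|=1$, see Remark~\ref{rem:ex}. The range $s>5/2$ and the integral in (2) are those of the full space theory. They improve on \cite{SS} already for linear boundary conditions, where blow-up was characterized by $\limsup\|\nabla u(t)\|_{L^\infty}=\infty$. Degenerate laws such as $|\xi|^2\xi$ are covered. So is $\Phi=0$, which is the perfect conductor after exchanging the roles of $E$ and $H$.

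In two respects we are less general than \cite{SS}. We take the laws and $\Sigma$ of class $C^\infty$ instead of finite smoothness, and our boundary law does not depend on time. We do not claim that the exponent $5/2$ is optimal.

The smallness in \cite{SS} arises because $\zeta$ is frozen, so that its derivative produces a boundary term of top order. We keep $M$ in the boundary operator, as is customary for nonlinear boundary conditions, cf.\ \cite{BGS}. The remaining commutators have one derivative to spare and can be moved into the interior. In Section~\ref{sec:est} this gives tame estimates, in which normal derivatives are recovered from the curl and the divergence as in \cite{Sp1}.

Section~\ref{sec:reg} constructs $C^\infty$-solutions. Their mere existence is to be expected from \cite{Gu,Se} after straightening the boundary condition, but we include a proof. The main step there is a regularization of the data that respects the nonlinear compatibility conditions and loses no derivatives. For linear noncharacteristic problems, compatible approximations and fractional regularity are treated in \cite{RM,Au}. In Section~\ref{sec:lwp} we pass to rough solutions by means of frequency envelopes, following the scheme of \cite{IT}, see also \cite{ABITZ}. The continuation argument is modeled on \cite{IPTT}.

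The converse is shown in Section~\ref{sec:ill}. It rests on normal modes in the sense of \cite{Kr,MO}. The loss of boundary regularity for the linear perfect conductor is studied in \cite{El}, and nonexistence for nonhyperbolic Cauchy problems in \cite{Me}.

\section{Auxiliary results and notation}\label{sec:aux}

Let $G$ be open and lie on one side of its compact $C^\infty$-boundary $\Sigma$. We put $\Omega_T=(0,T)\times G$ and $\Gamma_T=(0,T)\times\Sigma$, and we write $u=(u^1,u^2)=(E,H)$. The tangential part of the trace is $\tr_\tau$. The symbol $\partial^\alpha$ denotes derivatives in space and time, and
\[|v(t)|_k=\sum\nolimits_{|\alpha|\le k}\|\partial^\alpha v(t)\|_{L^2(G)}.\]
A function is \emph{regular} if it belongs to $\cH^\infty=\bigcap_k\cH^k$, and \emph{flat} if all its derivatives vanish at $t=0$. Our solution spaces are
\[G^s(\Omega_T)=\bigcap\nolimits_{0\le j\le s}C^j([0,T],\cH^{s-j}(G)),\qquad
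G^s_\Sigma(\Omega_T)=\{u\in G^s(\Omega_T)\,|\,\tr_\tau u\in\cH^s(\Gamma_T)\}.\]

With $\cA u=(-\curl H,\curl E)$, problem \eqref{eq:intro} is a special case of
\begin{equation}\label{eq:max}
\begin{aligned}
\cL(u)&:=\chi(x,u)\partial_tu+\cA u+\sigma(x,u)u=f &&\text{in }\Omega_T,\\
\cB(u)&:=H\times\nu-\nu\times\Phi(x,E\times\nu)=g &&\text{on }\Gamma_T,\qquad u(0)=u_0.
\end{aligned}
\end{equation}
Throughout we assume that $\chi,\sigma\in C^\infty(\ol G\times\cU,\RR^{6\times6})$. For each compact $V\subset\cU$, all their derivatives are bounded on $\ol G\times V$, and $\chi$ is symmetric and uniformly positive definite there. The law $\Phi$ is $C^\infty$ on $\{(x,E\times\nu(x))\,|\,x\in\Sigma,\ (E,H)\in\cU\}$, and $\Phi$ and $g$ are tangential. A \emph{solution} is a function in $G^s(\Omega_T)$, for some $s>5/2$, that takes values in a compact subset of $\cU$ and satisfies \eqref{eq:max}.

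Let $M(x,u)=\partial_\xi\Phi(x,E\times\nu(x))$, which acts on the tangent plane at $x$. We fix a relatively open set $\cW\subseteq\Sigma\times\cU$. In Sections~\ref{sec:est}--\ref{sec:lwp} we assume one of the following conditions for all $(x,u)\in\cW$ and tangent vectors $\xi\ne0$.
\begin{itemize}
\item[(S)] $M(x,u)\xi\cdot\xi>0$. We then set $\iota=0$ and $X^s_T=G^s_\Sigma(\Omega_T)$.
\item[(M)] $M(x,u)\xi\cdot\xi\ge0$. We then set $\iota=\frac12$ and $X^s_T=G^s(\Omega_T)$.
\end{itemize}
For a globally monotone law one takes $\cW=\Sigma\times\cU$. For an arbitrary law one can take the set where $M$ is positive definite. We define $\|v\|_{k,T}=\sup_{t\le T}|v(t)|_k$ in case (M), and add $\|\tr_\tau v\|_{\cH^k(\Gamma_T)}$ in case (S).

Let $\kappa\in(0,1]$. A field $v$ is \emph{$\kappa$-admissible} if, at all times under consideration,
\[|v|\le1/\kappa,\quad\dist(v,\RR^6\setminus\cU)\ge\kappa\ \text{ on }\ol G,\qquad
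\dist\big((x,v(x)),(\Sigma\times\RR^6)\setminus\cW\big)\ge\kappa\ \text{ on }\Sigma.\]
It is \emph{admissible} if this holds for some $\kappa$. Fields within uniform distance $\kappa'<\kappa$ of a $\kappa$-admissible one are $(\kappa-\kappa')$-admissible.

Let $\pi$ be the projection onto $\Sigma$ in a collar. Take a cut-off $0\le\beta\le1$ supported in the collar and equal to $1$ near $\Sigma$. We extend $\nu$ and $\cB$ to $\ol G$ as $\beta(x)\nu(\pi x)$ and $\beta(x)\cB(\pi x,u)$. The vector fields
\[Z_0=\partial_t,\qquad Z_j=\partial_j-\nu_j\,\nu\cdot\nabla\quad(j=1,2,3)\]
are tangent to $\RR\times\Sigma$ and span its tangent spaces. They act componentwise, and $Z^\alpha$ stands for a product of $|\alpha|$ of them.

A \emph{monomial} is a product $c(x,u)v_1\cdots v_l$ with $l\ge1$, where $c$ is as smooth as $\sigma$. Each factor $v_i$ is a component either of $\partial_x^\beta u$, with \emph{weight} $\max\{|\beta|,1\}$, or of $\partial^\gamma f$, with weight $|\gamma|+1$. Solve $\cL(u)=f$ for $\partial_tu$ and differentiate. By induction,
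\begin{equation}\label{eq:mono}
\partial^\alpha u\text{ is a sum of monomials of total weight at most }|\alpha|,\qquad|\alpha|\ge1.
\end{equation}
Let $U_k(u_0,f)$ and $\cB_k(u_0,f)$ be the resulting expressions for $\partial_t^ku(0)$ and $\partial_t^k\cB(u)(0)$. We have $\cH^{s-a}\cdot\cH^{s-b}\subseteq\cH^{s-a-b}$ for $a,b\ge0$ with $a+b\le s$. Hence, for $k\le s$, both expressions are continuous functions of $(u_0,f)\in\cH^s\times\cH^s$ with values in $\cH^{s-k}(G)$.

For data $d=(u_0,f,g)$ we set
\[[g]_s=\|g\|_{\cH^{s+\iota}(\RR_+\times\Sigma)},\qquad
\|d\|_s=\|u_0\|_{\cH^s(G)}+\|f\|_{\cH^s(\RR_+\times G)}+[g]_s.\]
Sources that are only locally in $\cH^s$ in time reduce to these by a cut-off. The data are \emph{compatible} if
\begin{equation}\label{eq:cc}
\cB_k(u_0,f)=\partial_t^kg(0)\quad\text{on }\Sigma\qquad\text{for all integers }0\le k<s-\tfrac12.
\end{equation}
If $k=s-\frac12$ is an integer, an integral condition is needed already for linear problems, see \cite{Au}. In this case we also require that
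\begin{equation}\label{eq:cc-half}
\Theta(d)(t,x):=t^{-1/2}\big(\cB_k(u_0,f)(x-t\nu(x))-\partial_t^kg(t,x)\big)
\end{equation}
belongs to $L^2(\Gamma_{t_\Sigma})$ for a fixed small $t_\Sigma>0$. We put $\Theta(d)=0$ for $t>t_\Sigma$ and for all other $s$. The set $\cM^s$ consists of the compatible data with $\|d\|_s<\infty$ and admissible $u_0$. Its metric is $\|d-\hat d\|_s+\|\Theta(d)-\Theta(\hat d)\|_{L^2}$.

We also use the linear operators
\[Lv=A_0\partial_tv+\cA v,\qquad Bv=v^2\times\nu-\nu\times b(v^1\times\nu),\]
where $b(t,x)$ acts on the tangent plane. The derivative $\cB'(u)$ is the operator $B$ with $b=M(\cdot,u)$. The divergence theorem gives
\begin{equation}\label{eq:green}
\begin{aligned}
\int_G(\cA v\cdot\phi+v\cdot\cA\phi)&=\int_\Sigma(v^1\times\phi^2+\phi^1\times v^2)\cdot\nu\\
&=\int_\Sigma\Big(\phi^1\cdot Bv+(v^1\times\nu)\cdot\big(b^T(\phi^1\times\nu)-\phi^2\big)\Big).
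\end{aligned}
\end{equation}
The next lemma is the only result on the Maxwell system that we import.

\begin{lem}\label{lem:lin}
Let $A_0$, $D$ and $b$ be $C^\infty$ with bounded derivatives of all orders. Assume that $A_0=A_0^T\ge\eta I$ and $b\xi\cdot\xi\ge\eta|\xi|^2$ for some $\eta>0$. Let $f$ and the tangential field $g$ be regular and flat. Then there is a regular flat $v$ with $Lv+Dv=f$ in $\Omega_T$ and $Bv=g$ on $\Gamma_T$.
\end{lem}
\begin{proof}
For symmetric $b$ this follows from Theorem~4.6 and Remark~4.7 of \cite{SS} (arXiv numbering), since flat data are compatible to every order. In general, $b\xi=b_0\xi+\lambda\,\nu\times\xi$ with symmetric $b_0$ and a scalar function $\lambda$, which we extend to $\ol G$ with compact support. Substitute $v=P\tilde v$ with $P\tilde v=(\tilde v^1,\tilde v^2-\lambda\tilde v^1)$. This replaces $b$ by $b_0$. Moreover, $P^T\cA P-\cA$ has order zero and $P^TA_0P$ is symmetric and uniformly positive definite. So we are back in the symmetric case.
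\end{proof}

\section{Apriori estimates}\label{sec:est}

We begin with a linear estimate in which the commutators are left explicit. Let $T\le K$. Let $A_0$ be symmetric and Lipschitz with $\eta I\le A_0\le\eta^{-1}I$ and $\int_0^T\|\partial_tA_0\|_{L^\infty}\dd t\le K$. Let $|b|\le\eta^{-1}$, with $b\xi\cdot\xi\ge\eta|\xi|^2$ in case (S) and $b\xi\cdot\xi\ge0$ in case (M).

\begin{prop}\label{prop:lin}
Let $m\in\NN_0$ and $u\in\cH^{m+1}(\Omega_T)$. For $|\alpha|\le m$ assume that $BZ^\alpha u=\gamma_\alpha+\tr_\tau R_\alpha$, where $R_\alpha\in\cH^1(\Omega_T)$, $\gamma_\alpha\in L^2(\Gamma_T)$, and $\gamma_\alpha=0$ in case {\rm(M)}. Then, for $t\le T$ and with $C=C(m,\eta,K)$,
\begin{equation}\label{eq:lin}
\|u\|_{m,t}\le C|u(0)|_m+C\sum_{|\alpha|\le m}\Big(|R_\alpha(0)|_0+\|\gamma_\alpha\|_{L^2(\Gamma_t)}+\int_0^t\big(|L\partial^\alpha u|_0+|R_\alpha|_1\big)\Big).
\end{equation}
\end{prop}
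\begin{proof}
1) Let $m=0$ and drop the index $\alpha$. The field $v=u-(0,\nu\times R)$ satisfies $Bv=\gamma$ and $|Lv|_0\le|Lu|_0+C|R|_1$. With $\xi=v^1\times\nu$, the first line of \eqref{eq:green} yields
\[\frac12\frac{\mathrm d}{\mathrm dt}\int_GA_0v\cdot v+\int_\Sigma b\xi\cdot\xi=\int_G\big(Lv+\tfrac12\partial_tA_0\,v\big)\cdot v-\int_\Sigma\gamma\cdot v^1.\]
The last integral vanishes in case (M). In case (S) its modulus is at most $\frac\eta2\|\xi\|^2_{L^2}+C\|\gamma\|^2_{L^2}$. Gronwall's inequality thus bounds $\sup|v|_0$, and in case (S) also $\|\xi\|_{L^2(\Gamma_t)}$. To return to $u$ we use $\sup|R|_0\le|R(0)|_0+\int_0^t|R|_1$ and $\|R\|_{L^2(\Sigma)}^2\le C|R|_0|R|_1$. The trace of $u^2\times\nu$ is then read off from the boundary condition.

2) Let $v\in\cH^2(\Omega_T)$. For $i=1,2$ set $Q^i=\sum_{j=1}^3(A_0\partial_jv)^i_j$, and write $|Zv|=\sum_{j=0}^3|Z_jv|$. We claim the pointwise bound
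\begin{equation}\label{eq:point}
|\nabla v|\le C(|Zv|+|Lv|+|Q|).
\end{equation}
Since $\partial_jv=Z_jv+\nu_jp$ with $p=\nu\cdot\nabla v$, we only have to bound $p$. Where $|\nu|^2\le\frac12$, we use $(1-|\nu|^2)p=\sum_j\nu_jZ_jv$. Elsewhere decompose $p^i=\lambda_i\nu+\tilde p^i$ with $\tilde p^i\perp\nu$. From $\curl v^i=\nu\times p^i+O(|Zv|)$ we get $|\tilde p|\le C(|Lv|+|Zv|)$. Moreover $Q^i=\nu\cdot(A_0p)^i+O(|Zv|)$, and
\[\lambda_1\nu\cdot(A_0p)^1+\lambda_2\nu\cdot(A_0p)^2\ge\tfrac\eta2|\lambda|^2-C|\lambda|\,|\tilde p|.\]
This proves \eqref{eq:point}. Because $\operatorname{div}\curl=0$, we have
\[\partial_tQ^i=\sum\nolimits_j(L\partial_jv+\partial_tA_0\,\partial_jv)^i_j,\qquad
\partial_tLv=L\partial_tv+\partial_tA_0\,\partial_tv.\]
Put $a=1+\|\partial_tA_0\|_{L^\infty(G)}$. Integrating these identities in time, we obtain from \eqref{eq:point} that
\begin{equation}\label{eq:normal}
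|v(t)|_1\le C\Big(|v(0)|_1+\sum_{j=0}^3|Z_jv(t)|_0+\int_0^t\Big(a|v|_1+\sum_{j=0}^3|L\partial_jv|_0\Big)\Big).
\end{equation}

3) Let $m\ge1$, and let $\mathcal R(t)$ be the right side of \eqref{eq:lin} plus $\int_0^ta|u|_m$. Every product $P$ of at most $m$ of the operators $\partial_j$ and $Z_j$ satisfies $|LPu|_0\le C\sum_{|\alpha|\le m}|L\partial^\alpha u|_0+C|u|_m$. Also $|u(t)|_{m-1}\le C\mathcal R(t)$. Let $I_k(t)$ be the sum of $|\partial^\beta Z^\alpha u(t)|_0$ over $|\beta|\le k$ and $|\alpha|+|\beta|\le m$.

Step 1) for $Z^\alpha u$ gives $I_0\le C\mathcal R$. Next apply \eqref{eq:normal} to $v=\partial^\beta Z^\alpha u$ with $|\beta|=k$ and $|\alpha|+k<m$. As $[Z_j,\partial^\beta]Z^\alpha$ has order at most $m-1$, it follows that $I_{k+1}\le C(I_k+\mathcal R)$. Hence $|u(t)|_m\le C\mathcal R(t)$. In case (S), step 1) also controls $\tr_\tau Z^\alpha u$, which differs from $Z^\alpha\tr_\tau u$ by terms bounded in $L^2(\Sigma)$ by $C|u|_m$. Gronwall's inequality finishes the proof.
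\end{proof}

We turn to solutions of \eqref{eq:max} that satisfy
\begin{equation}\label{eq:control}
T\le K,\qquad u\text{ is $\kappa$-admissible on }[0,T],\qquad\int_0^T\|\nabla u(t)\|_{L^\infty}\dd t\le K.
\end{equation}
From now on, constants may depend on $\kappa$, $K$, the orders of differentiation, $G$ and the laws. If $f$ is bounded, the equation gives $\|\partial_tu\|_{L^\infty}\le C(1+\|\nabla u\|_{L^\infty})$. So $A_0=\chi(u)$ is covered by Proposition~\ref{prop:lin}. For an integer $m\ge3$ we measure $f$ by
\[F_m(t)=|f(t)|_{m-1}+\sum_{1\le|\gamma|\le m-1}\|\partial^\gamma f(t)\|_{L^{2(m-1)/|\gamma|}}^{(m-1)/|\gamma|},\qquad
[f]_m=\sup_{t\le K}F_m(t)+\int_0^K|f|_m.\]

\begin{lem}\label{lem:moser}
Let $u$ be a regular $\kappa$-admissible solution and $\|f\|_{L^\infty}\le K$. At a fixed time put $a=1+\|\nabla u\|_{L^\infty}$ and $N=1+\|u\|_{\cH^m(G)}+F_m$. Consider a nonempty product of derivatives $\partial^{\alpha_i}u$ with $1\le|\alpha_i|\le m$. Its norm in $L^2(G)$ is at most $CN$ if $\sum|\alpha_i|\le m$, and at most $CaN$ if $\sum|\alpha_i|=m+1$.
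\end{lem}
\begin{proof}
By \eqref{eq:mono} it suffices to treat monomials with factors of weights $k_i\le m$. Each factor $v$ of weight $k$ satisfies
\begin{equation}\label{eq:factor}
\|v\|_{L^{2/\vartheta}}\le Ca^{\max\{k-m\vartheta,0\}}N^\vartheta\qquad\text{for }\tfrac{k-1}{m-1}\le\vartheta\le1.
\end{equation}
For $v=\partial_x^\beta u$ with $\beta\neq0$, the cases $\vartheta=\frac{k-1}{m-1}$ and $\vartheta=\frac km$ are the Gagliardo--Nirenberg inequalities for $\nabla u$ and for $u$, respectively. The case $\vartheta=1$ is trivial, and H\"older's inequality fills in the rest. For $v=u$ and $v=\partial^\gamma f$, the bound holds at both endpoints without the power of $a$, and hence also in between.

If $\sum k_i\le m$, choose $\vartheta_i\ge k_i/m$ with $\sum\vartheta_i=1$ and use H\"older's inequality. If $\sum k_i=m+1$, there are at least two factors, so that $\sum\frac{k_i-1}{m-1}\le1<\sum\frac{k_i}m$. We can then choose $\vartheta_i\in[\frac{k_i-1}{m-1},\frac{k_i}m]$ with sum $1$. The exponents of $a$ in \eqref{eq:factor} add up to $1$.
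\end{proof}

\begin{thm}\label{thm:tame}
Let $m\ge3$. Let $u$ be a regular solution with \eqref{eq:control} and $\|f\|_{L^\infty}\le K$. Then
\[\|u\|_{m,T}\le C\big(1+\|u_0\|_{\cH^m}+[f]_m+[g]_m\big).\]
\end{thm}
\begin{proof}
We use Proposition~\ref{prop:lin} with $A_0=\chi(u)$ and $B=\cB'(u)$. Lemma~\ref{lem:moser} shows that
\[L\partial^\alpha u=\partial^\alpha f-\partial^\alpha(\sigma(u)u)-[\partial^\alpha,\chi(u)]\partial_tu\]
is bounded in $L^2(G)$ by $|f|_m+CaN$ for $|\alpha|\le m$. Define on $\Omega_T$
\[R_\alpha=\cB'(u)Z^\alpha u-Z^\alpha(\cB(u)).\]
The terms of top order cancel. So $R_\alpha$ is a sum of possibly empty products of derivatives of $u$, each of order at most $m-1$ and of total order at most $m$. The coefficients are smooth functions of $(x,u)$ with compact support in $x$. The lemma gives $|R_\alpha|_0\le CN$ and $|R_\alpha|_1\le CaN$.

On $\Gamma_T$ we have $BZ^\alpha u=\tr_\tau(Z^\alpha g+R_\alpha)$, since the left side is tangential. In case (S) we take $\gamma_\alpha=\tr_\tau Z^\alpha g$. In case (M) we extend $g$ to $\tilde g\in\cH^{m+1}(\RR_+\times G)$ with norm at most $C[g]_m$, and add $Z^\alpha\tilde g$ to $R_\alpha$. Since $|u(0)|_m\le CN(0)$, we arrive at
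\[\|u\|_{m,t}\le C\Big(N(0)+[f]_m+[g]_m+\int_0^taN\Big).\]
As $N(t)\le1+[f]_m+C\|u\|_{m,t}$, Gronwall's inequality applies.
\end{proof}

\begin{prop}\label{prop:diff}
Let $u$ and $\hat u$ be solutions with data $d$ and $\hat d$, where $|f|,|\hat f|\le K$. Assume that all their convex combinations satisfy \eqref{eq:control}. Then
\[\|u-\hat u\|_{0,T}\le C\Big(\|u_0-\hat u_0\|_{L^2}+\int_0^T|f-\hat f|_0+[g-\hat g]_0\Big).\]
\end{prop}
\begin{proof}
Let $v=u-\hat u$, $A_0=\chi(u)$ and $b=\int_0^1M(\cdot,\hat u+\lambda v)\dd\lambda$. Then $Bv=g-\hat g$ and $|Lv|_0\le|f-\hat f|_0+C(1+\|\nabla\hat u\|_{L^\infty})|v|_0$. We apply Proposition~\ref{prop:lin} with $m=0$, extending $g-\hat g$ to $R\in\cH^1$ in case (M), and then Gronwall's inequality.
\end{proof}

In particular, an admissible solution $u$ coincides with every other solution $\hat u$ for the same data. Indeed, if $u=\hat u$ on $[0,t]$, then both are uniformly close on a slightly longer interval, where the proposition applies.

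\section{Regular solutions and approximation of the data}\label{sec:reg}

\begin{prop}\label{prop:cont}
Let $f$ and $g$ be regular, and let $u$ be a regular solution on $[0,T]$ for each $T<T_*<\infty$. Assume that $u$ is admissible on $[0,T_*)$ and $\int_0^{T_*}\|\nabla u\|_{L^\infty}\dd t<\infty$. Then $u$ extends beyond $T_*$ as an admissible regular solution.
\end{prop}
\begin{proof}
1) By Theorem~\ref{thm:tame}, $u$ is regular on $\Omega_{T_*}$. Extend it to a regular function $w$ on $\RR\times G$ and shift $T_*$ to $0$. Then $\cL(w)-f$ and $\cB(w)-g$ are flat, and $w(0)$ is $\kappa$-admissible for some $\kappa$. It suffices to find a regular solution $v$ on some interval $[0,T]$, $T\le1$, such that $v-w$ is flat.

2) Assume (S). Starting from $v_0=w$, we use Lemma~\ref{lem:lin} to solve
\[\chi(v_n)\partial_tv_{n+1}+\cA v_{n+1}=f-\sigma(v_n)v_n,\qquad
\cB(v_n)+\cB'(v_n)(v_{n+1}-v_n)=g,\]
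with $v_{n+1}-w$ regular and flat. This is possible as long as $v_n$ is admissible. Put $\delta_n=v_{n+1}-v_n$. We apply Proposition~\ref{prop:lin} to $v_{n+1}$ with $A_0=\chi(v_n)$, $B=\cB'(v_n)$ and $m\ge6$. Differentiating the boundary condition, we find $BZ^\alpha v_{n+1}=\gamma_\alpha+\tr_\tau R_\alpha$ with
\[\gamma_\alpha=\tr_\tau Z^\alpha g-\cB''(v_n)[Z^\alpha v_n,\delta_n],\]
where the last term is omitted for $\alpha=0$. This term involves only tangential components of its arguments. The remainder $R_\alpha$ contains only derivatives of $v_n$ and $v_{n+1}$ of order less than $m$, and $R_\alpha(0)$ does not depend on $n$.

Apart from $\partial^\alpha f$, the terms of $L\partial^\alpha v_{n+1}$, $R_\alpha$ and $\partial R_\alpha$ are products of derivatives of order at most $m$ and of total order at most $m+1$. They are at most linear in $v_{n+1}$. Since $m\ge6$, all factors but one have order at most $m-3$, and are thus bounded in $L^\infty$ by the norms $|\cdot|_{m-1}$. Hence
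\begin{equation}\label{eq:newton}
\|v_{n+1}\|_{m,t}\le C+C\|\delta_n\|_{L^\infty}\|v_n\|_{m,t}+C'\int_0^t\big(1+|v_n|_m+|v_{n+1}|_m\big).
\end{equation}
Here $C$ is independent of $n$ and $T$ if $v_n$ is $\kappa/2$-admissible and $\int_0^T\|\partial_tv_n\|_{L^\infty}\le1$. For $C'$ one may take a function of $\|v_n\|_{m,T}$, or else a function of $\|v_n\|_{m-1,T}+\|v_{n+1}\|_{m-1,T}$.

Let $m=6$ and $r=\max\{2C+1,\|w\|_{6,1}\}$, and suppose that $\|v_n\|_{6,T}\le r$. For small $T=T(r)$ the two conditions on $v_n$ hold. Because $\delta_n(0)=0$, estimate \eqref{eq:newton} yields
\[\|v_{n+1}\|_{6,T}\le C+C(r)T(1+\|v_{n+1}\|_{6,T}).\]
So $\|v_{n+1}\|_{6,T}\le r$ if $C(r)T\le\frac12$, and all iterates exist and obey this bound.

Next, $|L\delta_n|\le C(r)|\delta_{n-1}|$ pointwise, and $|B\delta_n|\le C|\tr_\tau\delta_{n-1}|^2$ by Taylor's formula. Proposition~\ref{prop:lin} gives $\|\delta_n\|_{0,T}\le C(r)T\|\delta_{n-1}\|_{0,T}$. After decreasing $T$, the iterates thus converge to a solution $v$, and $\|\delta_n\|_{L^\infty}\to0$ by interpolation.

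Finally, let $m\ge7$ and assume that $\|v_n\|_{m-1,T}$ is bounded. For $n\ge n_0(m)$ the coefficient $C\|\delta_n\|_{L^\infty}$ in \eqref{eq:newton} is at most $\frac12$. Gronwall's inequality for $\max_{n_0\le l\le n}\|v_l\|_{m,t}$ shows that $\|v_n\|_{m,T}$ is bounded. By induction $v$ is regular, and $v-w$ is flat.

3) Assume (M). For $\ep\in(0,1]$ we replace $\Phi$ by $\Phi+\ep\xi$ and $g$ by $g-\ep\,\nu\times(w^1\times\nu)$. The new law satisfies (S), and the residuals of $w$ do not change. By the case already proved, there are regular solutions $v_\ep$ which can be continued as long as \eqref{eq:control} holds. Theorem~\ref{thm:tame} for case (M) applies to them uniformly in $\ep$.

So $|v_\ep|_3\le C$ as long as $t\le1$, $v_\ep$ is $\kappa/2$-admissible and $\int_0^t\|\nabla v_\ep\|_{L^\infty}\le1$. This bound implies $\|v_\ep(t)-w(0)\|_{L^\infty}+\int_0^t\|\nabla v_\ep\|_{L^\infty}\le Ct$. Therefore the $v_\ep$ exist on a common interval and are bounded there in every $\cH^m$. A limit point as $\ep\to0$ is the desired solution.
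\end{proof}

We now approximate rough data. Fix $s>5/2$ and an integer $m\ge s+1$. Take $\delta\in(0,\frac14]$ smaller than every nonzero number $|k+\frac12-s|$ with $k\in\NN_0$, and put $h_j=2^{-j}$.

Let $d\in\cM^s$. By fixed bounded linear operators, we extend $u_0$ to $\cH^s(\RR^3)$ and $f$ to $\cH^s(\RR^4)$, and we write $g=\tr_\tau\tilde g$ with $\tilde g\in\cH^{s+\iota+1/2}(\RR^4)$. Let $P_j$ be the usual smooth Fourier cut-off to frequencies $\lesssim2^j$, and $\Delta_j=P_{j+1}-P_j$. For $j\ge0$ set
\begin{align*}
e_j&=2^{js}\big(\|\Delta_ju_0\|_{L^2}+\|\Delta_jf\|_{L^2}+2^{j(\iota+1/2)}\|\Delta_j\tilde g\|_{L^2}\big)+\|\Theta(d)\|_{L^2((h_j,2h_j)\times\Sigma)},\\
c_j&=2^{-\delta j}+\sum\nolimits_{i\ge0}2^{-\delta|i-j|}e_i.
\end{align*}
The \emph{envelope} $c=(c_j)$ depends continuously on $d$ with values in $\ell^2$, and $c_{j\pm1}\le2^\delta c_j$. Hence, for $\lambda>\delta$,
\begin{equation}\label{eq:sum}
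1+\sum_{i\le j}2^{i\lambda}c_i\le C2^{j\lambda}c_j,\qquad\sum_{i\ge j}2^{-i\lambda}c_i\le C2^{-j\lambda}c_j.
\end{equation}
We consider data such that
\begin{equation}\label{eq:data}
d\in\cM^s,\qquad\|d\|_s+\|\Theta(d)\|_{L^2}\le K,\qquad u_0\text{ is $\kappa$-admissible}.
\end{equation}

\begin{lem}\label{lem:approx}
Assume \eqref{eq:data}. For $j\ge j_0(\kappa,K)$ there are regular data $d_j=(u_{0,j},f_j,g_j)$ which have an admissible regular solution on $[0,h_j]$. They satisfy $\|u_{0,j}-u_0\|_{L^\infty}\le Ch_j$, $\|f_j\|_{L^\infty}\le C$, and
\begin{align}
\|u_{0,j}-u_0\|_{L^2}+\int_0^K|f_j-f|_0+[g_j-g]_0&\le C2^{-js}c_j,\label{eq:low}\\
1+\|u_{0,j}\|_{\cH^m}+[f_j]_m+[g_j]_m&\le C2^{j(m-s)}c_j.\label{eq:high}
\end{align}
\end{lem}
\begin{proof}
We construct an approximate solution for $0\le t\le2h_j$, correct it so that the boundary condition holds exactly, and put the remaining error into $f$.

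1) Set $g_j=\tr_\tau P_j\tilde g$ and
\[w_j(t)=\sum_{k=0}^m\frac{t^k}{k!}\,U_k(P_ju_0,P_jf).\]
Bernstein's inequality yields, uniformly in $t$,
\[\|\partial^\alpha\Delta_jf(t)\|_{L^2(G)}+\|Z^\alpha(g_{j+1}-g_j)(t)\|_{L^2(\Sigma)}\le C2^{j(|\alpha|+1/2-s)}c_j.\]
The functions $u_0$, $\nabla u_0$ and $f$ are bounded since $s>5/2$. So a factor of weight $k$ built from $(P_ju_0,P_jf)$ is at most $C2^{j(k-1)}$ in $L^\infty$. It changes by at most $C2^{j(k-s)}c_j$ in $L^2(G)$ when $j$ is replaced by $j+1$. By \eqref{eq:mono}, the same two bounds hold for $\partial_x^\beta U_l(P_ju_0,P_jf)$ with $k=l+|\beta|\ge1$. Consequently, for all $\alpha$ and $k$,
\begin{align}
\|w_j(t)-u_0\|_{L^\infty}\le Ch_j,\quad\|\partial^\alpha w_j(t)\|_{L^\infty}&\le C2^{j|\alpha|}&&\text{for }0\le t\le2h_j,\label{eq:w1}\\
|w_{j+1}(t)-w_j(t)|_k&\le C2^{j(k-s)}c_j&&\text{for }0\le t\le h_j.\label{eq:w2}
\end{align}
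In particular, $w_j$ is $\kappa/2$-admissible on $[0,2h_j]$ for $j\ge j_0$.

2) Consider the residuals $q_j=\cL(w_j)-P_jf$ in $G$ and $r_j=\cB(w_j)-g_j$ on $\Sigma$. We claim that, for $0\le t\le2h_j$ and all $\alpha$,
\begin{equation}\label{eq:res}
\|\partial^\alpha q_j(t)\|_{L^2(G)}\le C2^{j(|\alpha|+1-s)}c_j,\qquad
\|Z^\alpha r_j(t)\|_{L^2(\Sigma)}\le C2^{j(|\alpha|+1/2-s)}c_j.
\end{equation}
The differences $q_{j+1}-q_j$ and $r_{j+1}-r_j$ satisfy these bounds for $t\le h_j$. This follows from Leibniz' rule, \eqref{eq:w1}, \eqref{eq:w2} and $\|v\|^2_{L^2(\Sigma)}\le C\|v\|_{L^2}\|v\|_{\cH^1}$. Summing the differences from $j_0$ to $j-1$ by \eqref{eq:sum}, we obtain the first bound in \eqref{eq:res} for $|\alpha|\ge m$ and the second one for $|\alpha|>s-\frac12$. For the other $\alpha$ it suffices to prove \eqref{eq:res} at $t=0$. Indeed, one can then integrate in time and use downward induction on $|\alpha|$.

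By construction, $\partial^\alpha q_j(0)=0$ for $|\alpha|<m$. If $|\alpha|<s-\frac12$, then $Z^\alpha r_j(0)\to0$ as $j\to\infty$, because of \eqref{eq:cc} and the continuity of $\cB_k$. So we can sum the differences from $j$ to $\infty$.

There remains the case that $|\alpha|=k=s-\frac12$. If $Z^\alpha$ contains a spatial derivative, we interpolate on $\Sigma$ between the orders $k-1$ and $k+1$. For $Z^\alpha=\partial_t^k$, let $b_j=\cB_k(P_ju_0,P_jf)$. From \eqref{eq:w1}, \eqref{eq:w2} and \eqref{eq:sum} we infer $\|b_j-\cB_k(u_0,f)\|_{L^2}\le Ch_j^{1/2}c_j$ and $\|b_j\|_{\cH^1}\le Ch_j^{-1/2}c_j$. The same bounds hold for $\partial_t^kg_j$ and its limit $\partial_t^kg$ on $\RR_+\times\Sigma$. For $F(t,x)=b_j(x-t\nu(x))-\partial_t^kg_j(t,x)$, definition \eqref{eq:cc-half} thus gives
\[\|F(0)\|_{L^2(\Sigma)}\le Ch_j^{-1/2}\|F\|_{L^2((h_j,2h_j)\times\Sigma)}+Ch_j^{1/2}\|\partial_tF\|_{L^2(\Gamma_{2h_j})}\le Cc_j.\]
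As $F(0)=\partial_t^kr_j(0)$, the claim \eqref{eq:res} is proved.

3) Take a smooth function $\psi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[p_j(t,x)=\psi\big(\dist(x,\Sigma)/h_j\big)\,\big(0,(\nu\times r_j)(t,\pi x)\big),\qquad\tilde w_j=w_j-p_j.\]
Then $\cB(\tilde w_j)=g_j$ on $\Sigma$. Since $p_j$ lives in a layer of width $2h_j$, \eqref{eq:res} yields $|p_j(t)|_k\le C2^{j(k-s)}c_j$ for all $k$. By Sobolev's inequality, $\|\partial^\alpha p_j\|_{L^\infty}\le C2^{j(|\alpha|-1)}$. So $\tilde w_j$ also satisfies \eqref{eq:w1}, and $\cL(\tilde w_j)-P_jf$ obeys the first bound in \eqref{eq:res}. We set
\[u_{0,j}=\tilde w_j(0),\qquad f_j=P_jf+z_j,\qquad z_j=\psi(t/h_j)\big(\cL(\tilde w_j)-P_jf\big).\]
Then $\tilde w_j$ solves \eqref{eq:max} with data $d_j$ on $[0,h_j]$. Moreover,
\[|z_j(t)|_k\le C2^{j(k+1-s)}c_j,\qquad\int_0^\infty|z_j|_k\le C2^{j(k-s)}c_j.\]

Together with \eqref{eq:sum}, these bounds give all assertions except those on $\|f_j\|_{L^\infty}$ and on the $L^p$-terms in $F_m$. For these, let $\vartheta=|\gamma|/(m-1)\in[0,1]$. The Gagliardo--Nirenberg inequality implies
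\[\|\partial^\gamma(f_{i+1}-f_i)(t)\|_{L^{2/\vartheta}}\le C2^{i(|\gamma|+1-s+\frac32(1-\vartheta))}c_i
=C2^{i\vartheta(m-s)}2^{-i(1-\vartheta)(s-5/2)}c_i.\]
For $\vartheta=0$ this is summable in $i$. For $\vartheta>0$ it is at most $C(2^{i(m-s)}c_i)^\vartheta$, which grows geometrically. The sum over $i<j$ is thus at most $C(2^{j(m-s)}c_j)^\vartheta$, as required.
\end{proof}

We denote by $u_j$ the maximal admissible regular solution with data $d_j$.

\section{Local wellposedness}\label{sec:lwp}

Let $\|v\|_{Y^s_T}$ be the norm of $C([0,T],\cH^s(G))$, to which we add $\|\tr_\tau v\|_{\cH^s(\Gamma_T)}$ in case (S). We first show that control of a single approximation $u_j$ is enough to obtain a solution.

\begin{lem}\label{lem:limit}
There is an index $j_1=j_1(\kappa,K)$ with the following property. Assume \eqref{eq:data}, and that for one $j\ge j_1$ the solution $u_j$ exists on $[0,T]$ and satisfies \eqref{eq:control}. Then all $u_i$ with $i\ge j$ exist on $[0,T]$, with $\|u_i-u_j\|_{L^\infty}\le\kappa/4$ and $\int_0^T\|\nabla u_i\|_{L^\infty}\le K+1$. They converge in $Y^s_T$ to a solution $u\in X^s_T$ with data $d$, and
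\begin{equation}\label{eq:env}
\|u_i\|_{m,T}\le C2^{i(m-s)}c_i,\quad\|u-u_i\|_{0,T}\le C2^{-is}c_i,\quad\|u-u_i\|_{Y^s_T}^2\le C'\sum_{l\ge i}c_l^2,
\end{equation}
where $C'$ may also depend on $T$.
\end{lem}
\begin{proof}
Put $\ep_i=2^{-i(s-5/2)/2}$ and take $j_1\ge j_0$ with $\sum_{i\ge j_1}\ep_i\le\min\{\kappa/4,1/K\}$. We show by induction on $i\ge j$ that $u_{i+1}$ exists on $[0,T]$ and
\begin{equation}\label{eq:boot}
\|u_{i+1}(t)-u_i(t)\|_{W^{1,\infty}(G)}\le\ep_i.
\end{equation}
Suppose that \eqref{eq:boot} holds on $[0,T]$ for all smaller indices and on $[0,t]$ for $i$. Then $u_i$, $u_{i+1}$ and their convex combinations satisfy \eqref{eq:control} on $[0,t]$ with $\kappa/2$ and $K+1$. Theorem~\ref{thm:tame}, Proposition~\ref{prop:diff} and Lemma~\ref{lem:approx} yield
\begin{equation}\label{eq:pieces}
\|u_i\|_{m,t}+\|u_{i+1}\|_{m,t}\le C2^{i(m-s)}c_i,\qquad\|u_{i+1}-u_i\|_{0,t}\le C2^{-is}c_i.
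\end{equation}
The inequality $\|v\|_{W^{1,\infty}}\le C\|v\|_{L^2}^{1-5/(2m)}\|v\|_{\cH^m}^{5/(2m)}$ now bounds the left side of \eqref{eq:boot} by $C\ep_i^2$. This is at most $\ep_i/2$ if $j_1$ is large. At $t=0$ the same bound follows from \eqref{eq:low} and \eqref{eq:high}. By continuity and Proposition~\ref{prop:cont}, $u_{i+1}$ exists on $[0,T]$ and satisfies \eqref{eq:boot} there.

We have $\cH^s=(L^2,\cH^m)_{s/m,2}$ on $G$ and on $\Gamma_T$. By the $J$-method of real interpolation, \eqref{eq:pieces} implies that $\sum_i(u_{i+1}-u_i)$ converges in $Y^s_T$ and that \eqref{eq:env} holds. The limit solves \eqref{eq:max}. Differentiating the equation gives $\partial_t^ku(t)=U_k(u(t),f(t+\cdot))$ for $k\le s$, and hence $u\in X^s_T$.
\end{proof}

The next lemma goes in the opposite direction: a given solution controls the approximations, also for nearby data.

\begin{lem}\label{lem:stab}
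Let $d\in\cM^s$ and $T_*<\infty$. Let $u$ be a solution with data $d$ on $[0,T]$ for each $T<T_*$. Assume that $u$ is $\kappa$-admissible on $[0,T_*)$ and $\int_0^{T_*}\|\nabla u\|_{L^\infty}\dd t<\infty$. Then there is a number $K'$ such that the following holds for all large $j$. If $\hat d\in\cM^s$ has distance at most $2^{-js}$ from $d$, then $\hat u_j$ exists beyond $T_*$, and on $[0,T_*)$ it satisfies $\|\hat u_j-u\|_{L^\infty}\le\kappa/4$ and $\int\|\nabla\hat u_j\|_{L^\infty}\le K'$.
\end{lem}
\begin{proof}
Let $S_j$ be Stein's extension operator for $G$ followed by $P_j$ and restriction to $G$. These operators are uniformly bounded on $L^\infty$ and $W^{1,\infty}$, and
\[\|S_jv\|_{W^{1,\infty}}\le C2^{5j/2}\|v\|_{L^2},\qquad\|v-S_jv\|_{W^{1,\infty}}\le C2^{j(5/2-m)}\|v\|_{\cH^m}.\]
Since $\partial_tu\in L^1((0,T_*),L^\infty)$, the functions $u(t)$ converge uniformly as $t\to T_*$. Therefore $\sup_{t<T_*}\|S_ju(t)-u(t)\|_{L^\infty}\le\kappa/8$ for large $j$.

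Suppose that $\|\hat u_j-S_ju\|_{W^{1,\infty}(G)}\le\kappa/8$ on $[0,t]$. Then the two asserted bounds hold on $[0,t]$, with $K'$ independent of $j$, $t$ and $\hat d$. Theorem~\ref{thm:tame}, Proposition~\ref{prop:diff} and Lemma~\ref{lem:approx} give $\|\hat u_j\|_{m,t}\le C2^{j(m-s)}$ and $\|\hat u_j-u\|_{0,t}\le C2^{-js}$. It follows that
\[\|\hat u_j-S_ju\|_{W^{1,\infty}}\le\|\hat u_j-S_j\hat u_j\|_{W^{1,\infty}}+\|S_j(\hat u_j-u)\|_{W^{1,\infty}}\le C2^{j(5/2-s)},\]
which is at most $\kappa/16$ for large $j$. At $t=0$ this estimate follows from Lemma~\ref{lem:approx} alone. Continuity and Proposition~\ref{prop:cont} finish the proof.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:lwp}
Assume {\rm(S)} or {\rm(M)}. Let $s>5/2$ be real and $d\in\cM^s$. Let $T_+(d)$ be the supremum of all $T$ such that \eqref{eq:max} has an admissible solution in $X^s_T$.
\begin{enumerate}
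\item We have $T_+>0$, and there is a solution $u$ that is admissible on $[0,T]$ and belongs to $X^s_T$ for each $T<T_+$. Every solution with data $d$ agrees with $u$ on the common interval.
\item If $T_+<\infty$, then $u$ is not admissible on $[0,T_+)$, or
\[\int_0^{T_+}\|\nabla u(t)\|_{L^\infty(G)}\dd t=\infty.\]
In particular, $T_+$ is the same for all $s>5/2$ with $d\in\cM^s$.
\item Let $T<T_+$. On a neighborhood of $d$ in $\cM^s$ we have $T_+>T$, and the solution map is continuous with values in $X^s_T$. Any two data $d',d''$ in this neighborhood and their solutions satisfy
\[\|u'-u''\|_{k,T}\le C\|d'-d''\|_k\]
for $k=0$, and also for $k=s-1$ if $s$ is an integer.
\end{enumerate}
\end{thm}
\begin{proof}
1) Choose $\kappa$ and $K$ such that \eqref{eq:data} holds with $2\kappa$ in place of $\kappa$. For a large fixed $j\ge j_1(\kappa,K)$, the regular solution $u_j$ satisfies \eqref{eq:control} on a short interval. Lemma~\ref{lem:limit} provides a solution there. Uniqueness was shown after Proposition~\ref{prop:diff}.

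2) Suppose that $T_+<\infty$, that $u$ is $\kappa$-admissible on $[0,T_+)$, and that the integral is finite. We apply Lemma~\ref{lem:stab} with $\hat d=d$ and $T_*=T_+$. For all large $j$, the solution $u_j$ satisfies \eqref{eq:control} on an interval reaching beyond $T_+$, with constants independent of $j$. Lemma~\ref{lem:limit} then yields an admissible solution on such an interval, a contradiction. The last claim of (2) follows, since solutions are Lipschitz on compact intervals.

3) Let $u$ be $\kappa$-admissible on $[0,T]$. We use Lemma~\ref{lem:stab} with $T_*=T$ and one large $j$, and then Lemma~\ref{lem:limit} with $\kappa/2$. For all data in a neighborhood of $d$, the solution thus exists on $[0,T]$ and stays within distance $\kappa/2$ of $u$. By (1) and (2) it satisfies $T_+>T$, and \eqref{eq:env} holds with uniform constants. The Lipschitz bound for $k=0$ is Proposition~\ref{prop:diff}.

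Let $d^n\to d'$ in this neighborhood. Then the envelopes $c^n$ tend to $c'$ in $\ell^2$, and $\|u^n-u'\|_{0,T}\to0$. For fixed large $i$, \eqref{eq:env} gives
\[\limsup_n\|u^n_i-u'_i\|_{0,T}\le C2^{-is}c_i',\qquad\limsup_n\|u^n_i-u'_i\|_{m,T}\le C2^{i(m-s)}c'_i.\]
By interpolation and the last estimate in \eqref{eq:env}, we obtain
\[\limsup_n\|u^n-u'\|^2_{Y^s_T}\le C\sum\nolimits_{l\ge i}(c'_l)^2.\]
The right side tends to $0$ as $i\to\infty$. The time derivatives converge by the continuity of $U_k$.

Finally, let $s$ be an integer and $v=u'-u''$. We apply Proposition~\ref{prop:lin} at order $s-1\ge2$, with $A_0=\chi(u')$, $B=\int_0^1\cB'(u''+\lambda v)\dd\lambda$ and $R_\alpha=[B,Z^\alpha]v$. The term $Z^\alpha(g'-g'')$ is treated as in Theorem~\ref{thm:tame}. The solutions are bounded in $G^s$, and $\cH^a\cdot\cH^b\subseteq L^2$ for integers $a,b\ge0$ with $a+b\ge2$. Hence
\[|L\partial^\alpha v|_0+|R_\alpha|_1\le C\big(|v|_{s-1}+|f'-f''|_{s-1}\big).\]
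Using the equation for $v$ at $t=0$, the same product rules bound $|v(0)|_{s-1}$ and $|R_\alpha(0)|_0$ by $C\|d'-d''\|_{s-1}$. Gronwall's inequality gives the estimate.
\end{proof}

\section{Necessity of monotonicity}\label{sec:ill}

In this section neither (S) nor (M) is assumed. We first study constant coefficients $\chi_*$ and $M=(M_{kl})\in\RR^{2\times2}$ on the half space $\{y_3>0\}$, where $\nu=-e_3$. An \emph{adjoint mode} is a nonzero function $\phi=\e^{-\tau t+\ii y_2}\varphi(y_3)$ such that $\varphi$ and its derivatives decay exponentially and
\begin{equation}\label{eq:mode}
\chi_*\partial_t\phi+\cA\phi=0,\qquad\tr_\tau\phi^2=M^T(\phi^1\times\nu)\quad\text{at }y_3=0.
\end{equation}

\begin{lem}\label{lem:mode}
{\rm(a)} If $M_{11}=0$, there is an adjoint mode with $\tau=0$ and $\varphi^1(0)\cdot e_2\ne0$.

{\rm(b)} Let $\chi^0$ be symmetric and positive definite. Let $M^0\xi\cdot\xi\ge0$ for all $\xi$, and $M^0_{11}=0$. If $(\chi_*,M)$ is close enough to $(\chi^0,M^0)$ and $M_{11}<0$, there is an adjoint mode with $\re\tau>0$.
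\end{lem}
\begin{proof}
For (a) take $\phi=(\nabla p,-M_{12}\nabla p)$ with $p=\e^{\ii y_2-y_3}$.

For (b) put $z=-\tau$. Split $\varphi=(E,H)$ into $\varphi_\parallel=(E_1,H_1)$ and $\varphi_\perp=(E_2,E_3,H_2,H_3)$. Given $W\in\cH^1(\RR_+,\CC^2)$, we define $\varphi$ by
\[\varphi_\parallel=zW,\qquad(\chi_*\varphi)_\perp=\cD W:=(W_2',-\ii W_2,-W_1',\ii W_1).\]
Then four of the six differential equations in \eqref{eq:mode} hold. The other two read
\[z(\chi_*\varphi)_\parallel=(\ii H_3-H_2',\,E_2'-\ii E_3).\]
Together with the condition $(H_2,-E_2)(0)=\omega\in\CC^2$, they are equivalent to
\[\int_0^\infty\big(\varphi_\perp\cdot\ol{\cD V}+z(\chi_*\varphi)_\parallel\cdot\ol V\big)\dd y_3=\omega\cdot\ol{V(0)}\qquad\text{for all }V\in\cH^1(\RR_+,\CC^2).\]
For $z=0$ the left side is a Hermitian and coercive form in $(W,V)$, since $|\cD W|^2=|W'|^2+|W|^2$. So there is a unique solution $W$ for small $z$ and $\chi_*$ near $\chi^0$. It decays exponentially, because it is square integrable and solves a second order system with constant coefficients. We have $W(0)=Y\omega$ for a matrix $Y$ that is continuous in $(z,\chi_*)$ and positive definite at $z=0$.

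With $\omega=(\omega_1,1)$, the boundary condition in \eqref{eq:mode} becomes
\[\omega_1=M_{12}+zM_{22}W_1(0),\qquad M_{11}=z\big(W_2(0)-M_{21}W_1(0)\big).\]
For small $z$, the first equation determines $\omega_1$ as a continuous function of $(z,\chi_*,M)$. The second one then reads $M_{11}=z\,c(z,\chi_*,M)$ with a continuous function $c$. The assumptions on $M^0$ force $M^0_{21}=-M^0_{12}$. Hence $c(0,\chi^0,M^0)=\omega\cdot Y\omega>0$, where $\omega=(M_{12}^0,1)$. So $\re c\ge c_0>0$ for $z$ in a small closed disc and $(\chi_*,M)$ near $(\chi^0,M^0)$. If $M_{11}<0$ is small, the map $z\mapsto M_{11}/c$ has a fixed point in this disc by Brouwer's theorem, and its real part is negative.
\end{proof}

Let $\tilde\cH^s_G$ be the space of $v\in\cH^s(\RR^3)^6$ that vanish outside $G$. Let $\tilde\cH^s_\Gamma$ be the space of tangential $\gamma\in\cH^s(\RR\times\Sigma)^3$ that vanish for $t<0$. Adding $\gamma$ to $g$, or a small $v$ to $u_0$, preserves compatibility. Indeed, the resulting changes of $\partial_t^kg$ and $\cB_k(u_0,f)$ still belong to $\cH^{s-k}$ after extension by zero. They thus have vanishing traces if $k<s-\frac12$, and they preserve \eqref{eq:cc-half} by Hardy's inequality if $k=s-\frac12$.

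\begin{thm}\label{thm:ill}
Let $s>5/2$ and $u_0,f,g\in\cH^s$, where $u_0$ takes values in a compact subset of $\cU$. Put $M_0(x)=M(x,u_0(x))$ for $x\in\Sigma$. Call data \emph{solvable} if \eqref{eq:max} has a solution in $G^s(\Omega_T)$ for some $T>0$.
\begin{enumerate}
\item[(a)] Assume that $M_0(x_*)\xi\cdot\xi=0$ for some $x_*\in\Sigma$ and a tangent vector $\xi\ne0$. Then $(u_0,f,g+\gamma)$ is solvable only for $\gamma$ in a meagre subset of $\tilde\cH^s_\Gamma$.
\item[(b)] Assume that on some component of $\Sigma$ the form $M_0\xi\cdot\xi$ is positive semidefinite at one point, but not at all points. Then $(u_0+v,f,g)$ is solvable only for $v$ in a meagre subset of $\tilde\cH^s_G$.
\end{enumerate}
\end{thm}
\begin{proof}
1) We use positively oriented orthonormal frames with $e_3=-\nu$. In case (a), we let $e_1$ be parallel to $\xi$ and take the mode from Lemma~\ref{lem:mode}(a). In case (b), connectedness gives points $x_n$ and unit tangent vectors $\xi_n$ with $M_0(x_n)\xi_n\cdot\xi_n<0$, such that $(x_n,\xi_n)$ converges and the form is semidefinite at the limit point. In the frames with $e_1=\xi_n$, Lemma~\ref{lem:mode}(b) applies for large $n$, and we fix $x_*=x_n$.

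In both cases we have an adjoint mode $\phi$ for $\chi_*=\chi(x_*,u_*)$ and $M=M(x_*,u_*)$, where $u_*=u_0(x_*)$. The perturbations $\gamma$ and $v$ do not change $u_*$.

Flatten $\Sigma$ near $x_*$ by coordinates $y$ whose derivative at $y=0$ is given by this frame, and write all fields in the frame. Let $\Pi$ be the projection onto $e_3^\perp$ and $B_*=\partial_u\cB(x_*,u_*)$. Near $y=0$, problem \eqref{eq:max} becomes
\[\chi_*\partial_tu+\cA u=f+N,\qquad B_*u=\Pi g+N_b(y,u),\qquad N=\sum_{j=0}^3C_j(y,u)\partial_ju+C(y,u).\]
Here $\cA$ acts in the variables $y$. The functions $C_j$, $C$ and $N_b$ are smooth, and $C_j(0,u_*)=0$ and $\partial_uN_b(0,u_*)=0$.

2) Let $h>0$ be small, $\ep=1/(2s+3)$ and $\ell=h^{1-\ep}$. Take nonnegative cut-offs $\beta\in C_c^\infty(\RR^3)$, equal to $1$ near $0$, and $\vartheta\in C_c^\infty([0,1))$, equal to $1$ on $[0,\frac12]$. Define
\begin{align*}
\phi_h(t,y)&=\vartheta(t/\ell)\,\beta(y/\sqrt h)\,\phi(t/h,y/h),\\
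\Lambda_h(u_0,g)&=h^{-s-1}\Big(\int_{y_3>0}\chi_*u_0\cdot\phi_h(0)\dd y-\int_0^\infty\!\!\int_{y_3=0}\Pi g\cdot\phi_h^1\dd y\dd t\Big).
\end{align*}
We claim that solvable data with $u_0(x_*)=u_*$ satisfy
\begin{equation}\label{eq:Lambda}
|\Lambda_h(u_0,g)|\le C\big(h^\ep+\exp(-\tfrac12h^{-\ep}\re\tau)\big)\qquad\text{as }h\to0,
\end{equation}
where $C$ depends on the solution $u$.

The function $\phi_h$ still fulfills the boundary condition in \eqref{eq:mode}. So \eqref{eq:green} yields
\[h^{s+1}\Lambda_h(u_0,g)=\iint_{y_3=0}N_b\cdot\phi_h^1-\iint_{y_3>0}\big((f+N)\cdot\phi_h+u\cdot(\chi_*\partial_t+\cA)\phi_h\big).\]
The Fourier transform of $\phi_h$ in $(y_1,y_2)$ decays rapidly, on the scale $h^{-1/2}$, away from the point $(0,1/h)$. For $r\ge0$ it follows that
\begin{equation}\label{eq:test}
\Big|\int_{y_3>0}w\cdot\phi_h(t)\Big|\le Ch^{r+1}\|w\|_{\cH^r},\qquad
\Big|\int_{y_3=0}w\cdot\phi_h(t)\Big|\le Ch^{r+1/2}\|w\|_{\cH^r},
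\end{equation}
with norms taken in a fixed neighborhood of $0$ in the half space or the plane. The same holds if $\beta$ is replaced by one of its derivatives.

We use \eqref{eq:test} with $r=s$. The term with $f$ contributes at most $C\ell^{1/2}$ to $\Lambda_h$. In $(\chi_*\partial_t+\cA)\phi_h$ only derivatives of the cut-offs remain. Those of $\beta$ contribute $C\ell/\sqrt h$, and that of $\vartheta$ gives the exponential in \eqref{eq:Lambda}.

To treat $N$ and $N_b$, let $u_\ell$ be a smooth spatial truncation of $u$ to frequencies $\lesssim1/\ell$, formed after extension. Let $N^\ell$ and $N_b^\ell$ be the nonlinear terms evaluated at $u_\ell$. On the support of $\phi_h$ we have $|y|+|u-u_*|+|u_\ell-u_*|\le C\sqrt h$, since $u$ is Lipschitz. Hence $C_j$ and $\partial_uN_b$ are $O(\sqrt h)$ there. On this support, uniformly in $t$, we get
\[\|N-N^\ell\|_{L^2}\le C\sqrt h\,\ell^{s-1},\qquad\|N_b-N_b^\ell\|_{L^2(y_3=0)}\le C\sqrt h\,\ell^{s-1/2}.\]
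Fix an integer $k\ge s+\frac32$. Since $u_\ell$ and its first derivatives are bounded, Moser's inequality gives
\[\|N^\ell\|_{\cH^k}\le C\ell^{s-1-k},\qquad\|N_b^\ell\|_{\cH^k(y_3=0)}\le C\ell^{s-1/2-k}.\]
We apply \eqref{eq:test} with $r=0$ and $r=k$, and integrate over $0<t<\ell$. The nonlinear terms then contribute at most
\[C\sqrt h\,(\ell/h)^{s+1/2}+C(h/\ell)^{k-s-1/2}\le Ch^\ep.\]
This proves \eqref{eq:Lambda}.

3) In case (a), the functionals $\Lambda_h$ are thus bounded as $h\to0$ on each solvable datum. Let $n$ be the tangent field near $x_*$ with $\Pi n=e_2$, and let $0\le\vartheta_1\in C_c^\infty(0,\frac12)$ be nonzero. The functions
\[\gamma_h=h^{s-1/2}\ell^{-1/2}\,\vartheta_1(t/\ell)\,\beta(y/\sqrt h)\,\e^{-\ii y_2/h}\,n\]
are bounded in $\cH^s(\RR\times\Sigma)$. On the other hand, $|\Lambda_h(0,\gamma_h)|=c\,(\ell/h)^{1/2}\to\infty$ for some $c>0$.

In case (b), even $h^{-\ep}\Lambda_h$ is bounded on each solvable datum. Choose $\psi\in C_c^\infty((0,\infty),\CC^6)$ with $\int\chi_*\psi\cdot\varphi\dd y_3\ne0$. The functions
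\[v_h=h^{s-1}\beta(y/\sqrt h)\,\e^{-\ii y_2/h}\,\psi(y_3/h)\]
are bounded in $\cH^s$ and supported in $G$, and $\Lambda_h(v_h,0)$ has a nonzero limit.

Pass to real or imaginary parts and let $h$ run through a null sequence. We see that the functionals $\Lambda_h$ are unbounded in norm on $\tilde\cH^s_\Gamma$ in case (a), and so are $h^{-\ep}\Lambda_h$ on $\tilde\cH^s_G$ in case (b). By the uniform boundedness principle, the vectors on which they stay bounded form a meagre subspace. All solvable perturbations lie in one translate of this subspace.
\end{proof}

\begin{cor}\label{cor:iff}
Let $\Phi(x,\xi)=\zeta(x,\xi)\xi$ with $\zeta$ smooth and positive definite. Let $\cU$ be convex, with $0\in\cU$ if $G$ is unbounded, and let $\cW=\Sigma\times\cU$ and $s>5/2$. Consider compatible data with $u_0,f\in\cH^s$ and admissible $u_0$.
\begin{enumerate}
\item All such data with $g\in\cH^s$ are solvable if and only if {\rm(S)} holds.
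\item All such data with $g\in\cH^{s+1/2}$ are solvable if and only if {\rm(M)} holds.
\end{enumerate}
In both cases, solvability for all data implies all assertions of Theorem~\ref{thm:lwp}.
\end{cor}
\begin{proof}
Sufficiency is Theorem~\ref{thm:lwp}. Suppose that (S) or (M) fails at $(x_1,u_1)$. Take a regular admissible field $u_0$ that equals $u_1$ near $\Sigma$. Let $f=\cL(u_0)$ and $g=\cB(u_0)$, cut off for large times. These data are compatible, since $u_0$ is a stationary solution for small times.

On the component of $\Sigma$ containing $x_1$, let $x_2$ be a point where $x\mapsto u_1^1\cdot x$ is maximal. Then $u_1^1\times\nu(x_2)=0$, so that $M_0(x_2)=\zeta(x_2,0)$ is positive definite. If (M) fails, Theorem~\ref{thm:ill}(b) applies. If (S) fails, then $M_0\xi\cdot\xi$ has a zero on the connected unit tangent bundle of this component, and Theorem~\ref{thm:ill}(a) applies. In either case, arbitrarily small compatible perturbations of the data are not solvable.
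\end{proof}

\begin{rem}\label{rem:ex}
Let $\Phi=\zeta\xi$ be as above, and assume that no component of $\Sigma$ is a torus. Then the tangent field $E_0\times\nu$ has a zero on each component, where $M_0$ is positive definite. So every compatible datum falls under one of our results. If $M_0$ is positive definite on $\Sigma$, Theorem~\ref{thm:lwp} applies with $\cW=\{M>0\}$. If not, Theorem~\ref{thm:ill}(a) applies, and part (b) applies as well if $M_0$ has a negative direction somewhere.

For $\zeta=(1+|\xi|^2)^{-1}$, the eigenvalues of $M$ are $\zeta$ and $(1-|\xi|^2)\zeta^2$. Hence, in every medium, the problem is locally wellposed if $\max_\Sigma|E_0\times\nu|<1$. If this maximum is at least $1$, generic compatible perturbations of $g$ in $\cH^s$ have no solution in $G^s$. If it exceeds $1$, the same is true for generic compatible perturbations of $u_0$, however smooth $f$ and $g$ are.
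\end{rem}

\begin{thebibliography}{99}

\bibitem{ABITZ} T.~Alazard, N.~Burq, M.~Ifrim, D.~Tataru and C.~Zuily, \emph{Nonlinear interpolation and the flow map for quasilinear equations}. arXiv:2410.06909.

\bibitem{Au} C.~Audiard, \emph{On the sharp regularity of solutions to hyperbolic boundary value problems}. arXiv:2206.13293.

\bibitem{BGS} S.~Benzoni-Gavage and D.~Serre, \emph{Multidimensional Hyperbolic Partial Differential Equations}. Oxford University Press, 2007.

\bibitem{El} M.~Eller, \emph{Loss of derivatives for hyperbolic boundary problems with constant coefficients}. arXiv:1610.00027.

\bibitem{ELN} M.~Eller, J.~E.~Lagnese and S.~Nicaise, \emph{Decay rates for solutions of a Maxwell system with nonlinear boundary damping}. Comput. Appl. Math. \textbf{21} (2002), 135--165.

\bibitem{Gu} O.~Gu\`es, \emph{Probl\`eme mixte hyperbolique quasi-lin\'eaire caract\'eristique}. Comm. Partial Differential Equations \textbf{15} (1990), 595--645.

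\bibitem{IPTT} M.~Ifrim, B.~Pineau, D.~Tataru and M.~Taylor, \emph{Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations}. arXiv:2309.05625.

\bibitem{IT} M.~Ifrim and D.~Tataru, \emph{Local well-posedness for quasilinear problems: a primer}. arXiv:2008.05684.

\bibitem{Ka} T.~Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}. Arch. Rational Mech. Anal. \textbf{58} (1975), 181--205.

\bibitem{Kr} H.-O.~Kreiss, \emph{Initial boundary value problems for hyperbolic systems}. Comm. Pure Appl. Math. \textbf{23} (1970), 277--298.

\bibitem{Ma} A.~Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, 1984.

\bibitem{MO} A.~Majda and S.~Osher, \emph{Initial-boundary value problems for hyperbolic equations with uniformly characteristic boundary}. Comm. Pure Appl. Math. \textbf{28} (1975), 607--675.

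\bibitem{Me} G.~M\'etivier, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}. Contemp. Math. \textbf{368} (2005), 337--356.

\bibitem{NS} R.~Nutt and R.~Schnaubelt, \emph{Normal trace inequalities and decay of solutions to the nonlinear Maxwell system with absorbing boundary}. J. Math. Anal. Appl. (2024).

\bibitem{PZ} R.~Picard and W.~Zaj\k{a}czkowski, \emph{Local existence of solutions of impedance initial-boundary value problem for non-linear Maxwell equations}. Math. Methods Appl. Sci. \textbf{18} (1995), 169--199.

\bibitem{PS} M.~Pokojovy and R.~Schnaubelt, \emph{Boundary stabilization of quasilinear Maxwell equations}. arXiv:1812.07118.

\bibitem{RM} J.~Rauch and F.~Massey, \emph{Differentiability of solutions to hyperbolic initial-boundary value problems}. Trans. Amer. Math. Soc. \textbf{189} (1974), 303--318.

\bibitem{SS} R.~Schnaubelt and M.~Spitz, \emph{Local wellposedness of quasilinear Maxwell equations with absorbing boundary conditions}. Evol. Equ. Control Theory \textbf{10} (2021), 155--198. arXiv:1812.03803.

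\bibitem{Se} P.~Secchi, \emph{Well-posedness of characteristic symmetric hyperbolic systems}. Arch. Rational Mech. Anal. \textbf{134} (1996), 155--197.

\bibitem{Sp1} M.~Spitz, \emph{Regularity theory for nonautonomous Maxwell equations with perfectly conducting boundary conditions}. arXiv:1805.00671.

\bibitem{Sp2} M.~Spitz, \emph{Local wellposedness of nonlinear Maxwell equations with perfectly conducting boundary conditions}. arXiv:1805.00684.

\end{thebibliography}

\end{document}
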